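# On Sela's accessibility for pro-$p$ groups: a counterexample and a corrected bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the pro-$p$ version of Sela's accessibility theorem stated by Castellano and Zalesskii is false. For every prime $p$, the free pro-$p$ group of rank 2 has proper reduced 1-acylindrical splittings with arbitrarily many edges. We then give a short proof of the stated bounds under a stronger form of acylindricity.

## 1. Introduction

An accessibility theorem limits the size of a graph of groups with a given fundamental group. Sela [7] obtained such a theorem for $k$-acylindrical splittings of finitely generated abstract groups, and Weidmann [8] gave an explicit bound in terms of $k$ and the number of generators.

In the pro-$p$ category, Wilkes [10] constructed a finitely generated group that is inaccessible over finite subgroups, whereas Chatzidakis and Zalesskii [3] bounded splittings over procyclic subgroups in terms of the number $d(G)$ of generators. The main theorem of Castellano and Zalesskii [2, Theorem 1.1] asserts that every finite reduced $k$-acylindrical graph of pro-$p$ groups $(\mathcal G,\Gamma)$ with fundamental group $G$ satisfies

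$$|E(\Gamma)|\le (4k+1)d(G)-1,\qquad |V(\Gamma)|\le 4k\,d(G). \tag{1}$$

This assertion is used again in [11].

Our original aim was a simpler proof of (1). This cannot be achieved at full strength, because the statement is false. In fact no bound depending only on $G$ and $k$ exists.

**Theorem 1.1.** *For every prime $p$ and every $n\ge1$, the free pro-$p$ group of rank $2$ is the fundamental group of a proper reduced $1$-acylindrical graph of pro-$p$ groups over a line with $n$ edges. All vertex and edge groups are free pro-$p$ of rank $2$.*

Here (1) would allow at most 9 edges and 8 vertices. A 1-acylindrical splitting is $k$-acylindrical for all $k\ge 1$, so both inequalities fail for every such $k$. As in Wilkes' example [10], the number of generators stays small because the edge relations push the new generators into the Frattini subgroup. The additional point is that this can be done with malnormal edge groups.

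Acylindricity requires the stabilizers of distant vertices to intersect trivially. Call a splitting *freely $k$-acylindrical* if the stabilizers of any two vertices at distance $k+1$ in its standard tree generate their free product. For abstract groups, a $k$-acylindrical splitting is freely $2k$-acylindrical, by ping-pong across the middle edge of a path of length $2k+1$. This implication fails for pro-$p$ groups (Remark 3.3). If freeness is taken as the hypothesis, then (1) can be recovered.

**Theorem 1.2.** *Let $k\ge1$, and let $G\ne1$ be a finitely generated pro-$p$ group which is the fundamental group of a finite proper reduced freely $k$-acylindrical graph of pro-$p$ groups $(\mathcal G,\Gamma)$. Then*

$$|E(\Gamma)|\le (3k+1)d(G)-k-1,\qquad |V(\Gamma)|\le(3k+1)d(G)-k .$$

*In particular, (1) holds.*

The application to Poincaré duality groups in [2] involves only polycyclic edge groups. That restriction does not restore (1).

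**Example 1.3.** For every $p$ and $n\ge 1$ there is a 2-generated pro-$p$ group with a proper reduced 2-acylindrical splitting having $n$ edges, all with edge group $\mathbb Z_p^2$.

This also contradicts [2, Theorem 3.15], the bound used there to construct JSJ-decompositions. The group in the example depends on $n$, and we make no claim about the truth of the JSJ theorem itself.

Section 2 fixes terminology and contains two elementary lemmas. Theorem 1.1 is proved in Section 3, Theorem 1.2 in Section 4, and Example 1.3 is verified in Section 5. These three sections are independent of one another, and no result of [2] is used.

## 2. Notation and basic facts

**Conventions.** Subgroups are closed and homomorphisms are continuous. Generation and presentations are meant in the pro-$p$ sense. We write $\Phi(G)$ for the Frattini subgroup, $\amalg$ for the free pro-$p$ product, and $h^g=g^{-1}hg$. A subgroup $A\le G$ is *malnormal* if $A\cap A^g=1$ for all $g\in G\setminus A$.

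### Free pro-$p$ groups and products

We use the following standard facts [6, Sections 2.5, 7.6, 7.7 and 9.1].

- A subgroup of a free pro-$p$ group is free pro-$p$, and hence torsion-free.
- In a free pro-$p$ group of finite rank $r$, any $r$ elements that generate modulo the Frattini subgroup form a basis.
- The factors of $G_1\amalg G_2$ are malnormal. If $H_i\le G_i$, then $H_1\amalg H_2\to G_1\amalg G_2$ is injective.

**Lemma 2.1.** *Let $g_1,\dots,g_r$ be elements of a free pro-$p$ group $K$ whose images under some homomorphism $K\to\mathbb Z_p^m$ are linearly independent over $\mathbb Z_p$. Then they are a basis of the subgroup they generate. In particular, disjoint subsets of $\{g_1,\dots,g_r\}$ generate subgroups with trivial intersection.*

*Proof.* The subgroup is free, is generated by $r$ elements, and maps onto $\mathbb Z_p^r$. So it has rank $r$, and the $g_i$ are a basis. For the last assertion, apply the retraction that fixes one subset and kills all other basis elements. ∎

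### Graphs of pro-$p$ groups and their trees

A finite graph of pro-$p$ groups $(\mathcal G,\Gamma)$ consists of a finite connected graph $\Gamma$, a group $\mathcal G(m)$ for each vertex or edge $m$, and monomorphisms $\partial_i:\mathcal G(e)\to\mathcal G(d_i(e))$, where $d_0(e),d_1(e)$ are the endpoints of the edge $e$. For a maximal subtree $D$, the fundamental group is

$$G=\Pi_1(\mathcal G,\Gamma)=\big\langle\, \mathcal G(v),\ t_e \ \big|\ t_e=1\ (e\in D),\ \ \partial_0(g)=t_e\partial_1(g)t_e^{-1}\ (g\in\mathcal G(e))\,\big\rangle. \tag{2}$$

Changing $D$ gives an isomorphic group, with the vertex groups changed only by conjugation. The graph of groups is *proper* if all vertex groups embed in $G$. It is *reduced* if neither $\partial_0$ nor $\partial_1$ is onto for any edge that is not a loop.

Assume properness and identify $\mathcal G(e)$ with its image under $\partial_0$. The *standard pro-$p$ tree* is $T=\bigsqcup_{m\in\Gamma}G/\mathcal G(m)$, in which the edge $g\mathcal G(e)$ joins $g\mathcal G(d_0(e))$ to $gt_e\mathcal G(d_1(e))$; see [4, Chapter 6].

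For $g\in G$, the fixed set $T^g$ is empty or a pro-$p$ subtree [5, Theorem 3.7]. In particular it contains the geodesic between any two of its vertices, and all its finite quotient graphs are connected. The graph of groups is *$k$-acylindrical* if no $g\neq1$ fixes a geodesic of length greater than $k$. Equivalently, $T^g$ has diameter at most $k$ whenever $g\ne1$.

Geodesics in $T$ may be infinite, so some care is needed to deduce acylindricity from local information. Let $L_n$ be the line with vertices $0,\dots,n$ and edges $e_1,\dots,e_n$, where $e_i$ goes from $i-1$ to $i$. When $\Gamma=L_n$, we call a vertex of $T$ *even* or *odd* according to its image in $L_n$.

**Lemma 2.2.** *Let $\Gamma=L_n$ and $g\in G$. If every odd vertex of $T^g$ lies on at most one edge of $T^g$, then $T^g$ has at most one even vertex. The same holds with the parities exchanged.*

*Proof.* The edges of $T^g$ form a compact set, and so do its even vertices. If there are two even vertices, partition the set of even vertices into non-empty closed sets $C_1,C_2$. Let $S_i$ consist of $C_i$, the edges of $T^g$ with an endpoint in $C_i$, and the endpoints of those edges.

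The subgraphs $S_1,S_2$ are compact, together contain every edge of $T^g$, and are disjoint by hypothesis. Choose a clopen subset of $T^g$ containing $S_1$ and missing $S_2$. Its characteristic function is a graph morphism from $T^g$ onto the graph with two vertices and no edges. This contradicts connectedness. ∎

## 3. Failure of acylindrical accessibility

Fix a power $q\ge3$ of $p$. In the free pro-$p$ group $F$ with basis $a,b$, put

$$w=b^{q-1}aba^{-1},\qquad u=a^{q-1}bab^{-1},\qquad A=\langle a,w\rangle,\qquad B=\langle u,b\rangle .$$

Modulo commutators, $w\equiv b^q$ and $u\equiv a^q$. Hence $u,w\in\Phi(F)$, so $A$ and $B$ are proper subgroups. By Lemma 2.1 they are free on the displayed generators. The automorphism exchanging $a$ and $b$ exchanges $A$ and $B$.

**Lemma 3.1.** *The subgroups $A$ and $B$ are malnormal in $F$.*

*Proof.* By symmetry it suffices to treat $A$. Let $N$ be the kernel of the map $F\to\mathbb Z/q$ given by $a\mapsto0$, $b\mapsto1$. It has the Schreier basis $z=b^q$, $c_j=b^{-j}ab^j$ $(0\le j<q)$. Now $A=\langle c_0,zc_1\rangle$ is a free factor of $N$, so $A\cap A^g=1$ for $g\in N\setminus A$.

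Let $g\in b^jN$ with $0<j<q$. In the abelianization of $N$, the generators of $A$ and $A^g$ become

$$c_0,\quad z+c_1,\quad c_j,\quad z+c_{j+1},$$

with indices modulo $q$. In a linear relation among these, the second and fourth coefficients must be opposite, so the relation reads $\alpha c_0+\gamma c_j=\beta(c_{j+1}-c_1)$. If $\beta\neq0$, then $\{1,j+1\}=\{0,j\}$ in $\mathbb Z/q$. This forces $j=1$ and $q=2$, which is excluded. Thus $\beta=0$, and then $\alpha=\gamma=0$. Lemma 2.1 gives $A\cap A^g=1$. ∎

**Lemma 3.2.** *For every $g\in F$ one has $A\cap B^g=1$.*

*Proof.* Let $M$ be the kernel of the map $F\to(\mathbb Z/q)^2$ sending $a,b$ to the standard basis. Since $F=BMA$, we may assume that $g\in M$. As $u,w\in M$, Schreier's method gives

$$A\cap M=\langle a^q,\ a^iwa^{-i}\ (0\le i<q)\rangle,\qquad B\cap M=\langle b^q,\ b^jub^{-j}\ (0\le j<q)\rangle .$$

The group $M$ is the pro-$p$ completion of the fundamental group of the Cayley graph of $(\mathbb Z/q)^2$. Denote by $x_{i,j}$ and $y_{i,j}$ the $a$-edge and the $b$-edge leaving $(i,j)$. Counting the edges of a loop with signs defines a homomorphism from $M$ to the free $\mathbb Z_p$-module on the edges. The generators above map respectively to

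$$X=\sum_{i=0}^{q-1}x_{i,0},\qquad W_i=\sum_{j=0}^{q-2}y_{i,j}+x_{i,q-1}+y_{i+1,q-1}-x_{i,0},$$

$$Y=\sum_{j=0}^{q-1}y_{0,j},\qquad U_j=\sum_{i=0}^{q-2}x_{i,j}+y_{q-1,j}+x_{q-1,j+1}-y_{0,j}.$$

These $2q+2$ vectors are independent. Indeed, suppose that

$$\lambda X+\sum_i\lambda_iW_i+\mu Y+\sum_j\mu_jU_j=0.$$

For $1\le j\le q-2$ the coefficient of $x_{0,j}$ is $\mu_j$. Since $q\ge3$, the coefficient of $x_{q-1,1}$ is $\mu_0$. So $\mu_0=\dots=\mu_{q-2}=0$, and by symmetry $\lambda_0=\dots=\lambda_{q-2}=0$. The coefficients of $x_{0,q-1}$ and $x_{0,0}$ are now $\mu_{q-1}$ and $\lambda$, so these vanish. By symmetry, so do $\lambda_{q-1}$ and $\mu$.

Conjugating the generators of $B\cap M$ by $g\in M$ does not change their images. Hence $(A\cap M)\cap(B\cap M)^g=1$ by Lemma 2.1. So $A\cap B^g$ meets $M$ trivially and is finite. Since $F$ is torsion-free, it is trivial. ∎

**Proof of Theorem 1.1.** Place a copy $F_i$ of $F$ at each vertex $i$ of $L_n$, and write $a_i,b_i,u_i,w_i,A_i,B_i$ for the corresponding elements and subgroups. Let $\mathcal G(e_i)$ be free of rank 2. Send its basis to $(a_{i-1},w_{i-1})$ by $\partial_0$ and to $(u_i,b_i)$ by $\partial_1$. These maps are isomorphisms onto the proper subgroups $A_{i-1}$ and $B_i$, so $(\mathcal G,L_n)$ is a reduced graph of pro-$p$ groups.

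*The fundamental group.* By (2),

$$G=\langle\, a_0,b_0,\dots,a_n,b_n\mid a_{i-1}=u_i,\ \ b_i=w_{i-1}\quad(1\le i\le n)\,\rangle .$$

Modulo the Frattini subgroup of the free pro-$p$ group on these $2n+2$ generators, the relators $a_{i-1}u_i^{-1}$ and $b_iw_{i-1}^{-1}$ are $a_0,\dots,a_{n-1},b_1,\dots,b_n$. So the relators together with $a_n,b_0$ form a basis of that free group. Therefore $G$ is free pro-$p$ with basis $a_n,b_0$.

*Properness.* The assignment

$$a_i\mapsto(q^{\,n-i},0),\qquad b_i\mapsto(0,q^{\,i})$$

respects the relations and defines a homomorphism $G\to\mathbb Z_p^2$. For each $i$ the two displayed vectors are independent. By Lemma 2.1, applied in the free group $G$, the images of $a_i,b_i$ freely generate a subgroup of $G$. Thus $F_i\to G$ is injective.

*Acylindricity.* The edges of $T$ at the vertex $1\cdot F_i$ are the cosets $fA_i$ (if $i<n$) and $fB_i$ (if $i>0$), where $f\in F_i$. Their stabilizers are $fA_if^{-1}$ and $fB_if^{-1}$. By Lemmas 3.1 and 3.2, an element $g\ne1$ cannot fix two distinct edges with a common vertex. Lemma 2.2, applied for both parities, shows that $T^g$ has at most two vertices. So its diameter is at most 1. ∎

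**Remark 3.3.** The case $n=3$ locates an error in the argument of [2]. Write $G=G_1\amalg_HG_2$ with $G_1=\langle F_0,F_1\rangle$, $G_2=\langle F_2,F_3\rangle$ and $H=\mathcal G(e_2)$. By 1-acylindricity, $F_0\cap H=1=F_3\cap H$. Corollary 3.4 and Proposition 3.8 of [2] would then give $\langle F_0,F_3\rangle=F_0\amalg F_3$, a free group of rank 4. But $\langle F_0,F_3\rangle$ contains $b_0$ and $a_3$, so it equals $G$ and has rank 2. Normal forms do give a free product inside the abstract amalgam, but this conclusion does not pass to the closed subgroup of the pro-$p$ amalgam.

## 4. Accessibility of freely acylindrical splittings

**Definition 4.1.** A finite proper graph of pro-$p$ groups is *freely $k$-acylindrical* if the natural map $G_v\amalg G_{v'}\to G$ is injective whenever $v,v'$ are the ends of a reduced path of length $k+1$ in $T$. Here $G_v$ denotes the stabilizer of $v$.

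Throughout this section $(\mathcal G,\Gamma)$ is as in Theorem 1.2. We may assume that $\Gamma$ has an edge. Put $d=d(G)$ and $\beta=|E(\Gamma)|-|V(\Gamma)|+1$.

We begin with a Frattini argument of the kind used in [2, 3]. By (2), the vertex groups span a subspace of dimension $d-\beta$ in $G/\Phi(G)$. So $\beta\le d$, and we can choose a non-empty set $X$ of at most $d-\beta+1$ vertices whose groups span this subspace.

**Lemma 4.2.** *Let $\Delta$ be a subtree of $\Gamma$ disjoint from $X$. Then $P=\Pi_1(\mathcal G,\Delta)$ is generated by the groups $\partial_i(\mathcal G(e))$ with $e\notin\Delta$ and $d_i(e)\in\Delta$.*

*Proof.* Otherwise some non-zero homomorphism $f:P\to\mathbb F_p$ kills all these groups. Send the remaining vertex groups and all $t_e$ to zero. By (2), this extends $f$ to $G$. The extension kills the groups at the vertices of $X$, hence all vertex groups. So $f=0$, a contradiction. ∎

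Since $(\mathcal G,\Gamma)$ is reduced, the lemma shows that $X$ contains every vertex of valency 1. Let $Y$ consist of $X$ and the vertices of valency at least 3, where loops count twice. Cutting $\Gamma$ at $Y$ divides it into paths, possibly closed, which we call *arcs*. Their interior vertices have valency 2 and lie outside $X$.

**Proposition 4.3.** *Every arc has length at most $k+1$, and at most $d-1$ arcs have length $k+1$.*

*Proof.* Let $v_0,e_1,v_1,\dots,e_r,v_r$, with $r\ge2$, be an initial segment of an arc. Let $\Delta$ be its subpath from $v_1$ to $v_{r-1}$, and put $P=\Pi_1(\mathcal G,\Delta)$. Let $A\le\mathcal G(v_1)$ and $B\le\mathcal G(v_{r-1})$ be the images of $\mathcal G(e_1)$ and $\mathcal G(e_r)$. By Lemma 4.2, $P=\langle A,B\rangle$.

Choose the maximal subtree to contain $\Delta$. Then the segment lifts to a reduced path $\tilde v_0,\dots,\tilde v_r$ in $T$ with

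$$G_{\tilde v_1}=\mathcal G(v_1),\qquad A\le G_{\tilde v_0},\qquad B\le G_{\tilde v_r}.$$

Suppose that $r=k+2$. Then $\mathcal G(v_1)\le\langle A,B\rangle\le G_{\tilde v_1}\amalg G_{\tilde v_r}$ inside $G$. Retracting onto the first factor gives $\mathcal G(v_1)=A$. As $e_1$ is not a loop, this contradicts reducedness, and the first assertion follows.

Suppose that $r=k+1$. The composite $A\amalg B\to P\to G$ is injective, because it factors through the embeddings $A\amalg B\to G_{\tilde v_0}\amalg G_{\tilde v_r}\to G$. Hence $P=A\amalg B$. In (2), the relations of $e_1$ and $e_r$ now only express $A$ and $B$ in terms of the other generators, so they can be eliminated together with $A$ and $B$. In other words, $G$ is unchanged if the groups on the edges and interior vertices of this arc are replaced by trivial groups.

Let $s$ be the number of arcs of length $k+1$. Since $d\ge 1$, we may assume $s>0$. Make the above replacement on all these arcs, and let $c$ be the number of components left after deleting their edges and interior vertices. Then $G$ is the free product of the fundamental groups of the $c$ components and a free pro-$p$ group of rank $s-c+1$. Each component contains an endpoint of a deleted edge. That edge is not a loop, so the group at this endpoint is non-trivial. Therefore $d\ge c+(s-c+1)=s+1$. ∎

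**Proof of Theorem 1.2.** Let $m$ be the number of arcs, so that $|Y|=m-\beta+1$. Summing valencies over $Y$ gives $2m\ge3|Y|-2|X|$. Hence

$$m\le 2|X|+3\beta-3\le 2d+\beta-1\le3d-1 .$$

By Proposition 4.3,

$$|E(\Gamma)|\le km+d-1\le(3k+1)d-k-1 .$$

Finally, $|V(\Gamma)|\le|E(\Gamma)|+1$. These bounds imply (1) because $3k+1\le4k$. ∎

## 5. Example

Here we verify Example 1.3. The building block is

$$Q=\langle\, x,z,y\mid z=(xy)^p,\ [x,z]=[y,z]=1\,\rangle ,$$

the pro-$p$ completion of the fundamental group of a cable space. We glue copies of $Q$ as in a graph manifold. The acylindricity argument follows the usual one for graph manifolds; compare [9].

**Construction.** Let $\xi_0,\xi_1$ be the standard basis of $\mathbb Q_p^2$, and define $\xi_j$ for all $j\in\mathbb Z$ by $\xi_j=p(\xi_{j-1}+\xi_{j+1})$. Then $\det(\xi_i,\xi_{i+1})=1$, and induction on $j$ gives $|\det(\xi_i,\xi_j)|_p=p^{\,j-i-1}$ for $j>i$. So the $\xi_j$ are pairwise independent. Let $\Lambda\cong\mathbb Z_p^2$ be the $\mathbb Z_p$-span of $\xi_{-1},\dots,\xi_{n+1}$.

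At the vertex $i$ of $L_n$ place a copy $Q_i$ of $Q$, with $x,z,y$ renamed $z_{i-1},z_i,z_{i+1}$. The homomorphism $Q_i\to\Lambda$ given by $z_j\mapsto\xi_j$ shows that $\langle z_{i-1},z_i\rangle$ and $\langle z_i,z_{i+1}\rangle$ are free abelian of rank 2. They are proper subgroups, since they have cyclic image in $Q_i/\Phi(Q_i)\cong\mathbb F_p^2$.

Along $e_i$, identify the copies of $\langle z_{i-1},z_i\rangle$ in $Q_{i-1}$ and $Q_i$, matching generators with the same name. This gives a reduced graph of groups with fundamental group

$$G=\big\langle\, z_{-1},\dots,z_{n+1}\ \big|\ z_i=(z_{i-1}z_{i+1})^p\ \ (0\le i\le n),\quad [z_i,z_{i+1}]=1\ \ (-1\le i\le n)\,\big\rangle .$$

The elements $z_{-1},z_{n+1}$ give a basis of $G/\Phi(G)$, so $d(G)=2$. The maps $Q_i\to\Lambda$ combine to a homomorphism $\phi:G\to\Lambda$.

**Properness.** Let $H$ be the fundamental group of a segment $[r,s]$ of the line. Extending the segment to $s+1$ adds a generator $z_{s+2}$ and the relations $z_{s+1}=(z_sz_{s+2})^p$ and $[z_{s+1},z_{s+2}]=1$. Put $c=z_sz_{s+2}$. The commutator relation is redundant, because $z_{s+1}=c^p$ commutes with both $c$ and $z_s$. So the new group is $\langle H,c\mid c^p=z_{s+1}\rangle$.

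The group $H$ embeds in it, by the wreath product argument of Baumslag [1]. Indeed, the diagonal embedding $H\to H\wr\langle\sigma\rangle$, where $\sigma$ has order $p$, extends by $c\mapsto(z_{s+1},1,\dots,1)\sigma$. The same reasoning applies when a segment is extended to the left. Starting from a single vertex, we conclude that every $Q_i$ embeds in $G$.

**Acylindricity.** We have

$$Q/\langle z\rangle=\langle x\rangle\amalg\langle xy\rangle=\langle y\rangle\amalg\langle xy\rangle\cong\mathbb Z_p\amalg \mathbb Z/p ,$$

so $\langle x\rangle$ and $\langle y\rangle$ are malnormal in this quotient. They also satisfy $\langle x\rangle\cap\langle y\rangle^h=1$ for every $h$. Otherwise $y^h$ would centralize a non-trivial element of $\langle x\rangle$ and so lie in $\langle x\rangle$, which is impossible modulo the Frattini subgroup.

Let $1\ne g\in G$ fix two distinct edges at a vertex of $T$ lying over $i$. By the preceding paragraph, $g$ is conjugate into $\langle z_i\rangle$, so $\phi(g)$ is a non-zero multiple of $\xi_i$. Since the $\xi_j$ are pairwise independent, for a given $g\neq 1$ this happens for at most one $i$.

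Consequently, for every $g\ne1$, Lemma 2.2 applies for at least one parity. All edges of the connected graph $T^g$ therefore share a vertex, and its diameter is at most 2. So the splitting is 2-acylindrical, and for $n\ge18$ it violates both inequalities in (1).

## References

[1] G. Baumslag, *Wreath products and $p$-groups*, Proc. Cambridge Philos. Soc. 55 (1959), 224–231.

[2] I. Castellano and P. Zalesskii, *A pro-$p$ version of Sela's accessibility and Poincaré duality pro-$p$ groups*, Groups Geom. Dyn. 18 (2024), 1349–1368. Statements and numbering are quoted from arXiv:2206.01569.

[3] Z. Chatzidakis and P. Zalesskii, *Pro-$p$ groups acting on trees with finitely many maximal vertex stabilizers up to conjugation*, Israel J. Math. 247 (2022); arXiv:2007.06867.

[4] L. Ribes, *Profinite Graphs and Groups*, Springer, 2017.

[5] L. Ribes and P. Zalesskii, *Pro-$p$ trees and applications*, in: New Horizons in pro-$p$ Groups, Birkhäuser, 2000, 75–119.

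[6] L. Ribes and P. Zalesskii, *Profinite Groups*, 2nd ed., Springer, 2010.

[7] Z. Sela, *Acylindrical accessibility for groups*, Invent. Math. 129 (1997), 527–565.

[8] R. Weidmann, *The Nielsen method for groups acting on trees*, Proc. London Math. Soc. 85 (2002), 93–118.

[9] G. Wilkes, *Virtual pro-$p$ properties of 3-manifold groups*, J. Group Theory 20 (2017); arXiv:1607.04088.

[10] G. Wilkes, *On accessibility for pro-$p$ groups*, J. Algebra 525 (2019), 1–18.

[11] P. Zalesskii, *JSJ decompositions of pro-$p$ groups*, arXiv:2511.22626.
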